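# Hölder and Lipschitz estimates for nonlinear oblique problems that are elliptic only along the gradient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Da Lio proved local Hölder estimates for viscosity solutions of Neumann-type problems on $C^2$ domains. For nonlinear boundary conditions they needed uniform ellipticity. For linear ones they needed ellipticity in a direction determined by the oblique vector field, a dependence they were unable to remove. We remove both restrictions for operators with the natural Lipschitz dependence on the gradient. We obtain every Hölder exponent $\alpha<1$ on $C^1$ domains with merely continuous coefficients, and Lipschitz estimates for more regular data. We also strengthen both theorems of Barles and Da Lio under their own hypotheses on the equation.

## 1. Introduction

Let $O\subset\mathbb R^n$, $n\ge2$, be a $C^1$ domain with outer normal $\nu$, and let $W$ be a bounded open set. Throughout, $u\in C(\overline O\cap W)$, with $|u|\le M_0$, is a viscosity solution of
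$$F(x,u,Du,D^2u)=0\ \text{ in }O\cap W,\qquad G(x,u,Du)=0\ \text{ on }\partial O\cap W .$$
Here $F$ and $G$ are continuous, and the boundary condition has the relaxed sense of [CIL, §7]. Only large gradients will be tested, so $F$ may be singular at $p=0$.

We write $\hat p=p/|p|$. The letters $0<\lambda\le1\le\Lambda$ denote constants, and $\omega$ denotes a nondecreasing function with $\omega(0+)=0$. Hypotheses are imposed only at points of $W$ and for values $|r|,|\tilde r|\le M_0$ of the unknown. "With estimates" means that the norm on each compact subset of $\overline O\cap W$ is bounded in terms of that set, $O$, $W$, $M_0$, the exponent, and the constants and moduli in the hypotheses.

### 1.1. Previous results

Barles and Da Lio [BD] assume that $\partial O\in C^2$ and that, for $t>0$,
$$\begin{aligned}F(x,r,p,X)-F(y,\tilde r,q,X+tI)\le{}&\omega_1\big(|x-y|(1+|p|+|q|)+\varpi(|p|\wedge|q|)|p-q|\big)\|X\|+\omega_2(t)\\&+\Lambda\big(1+|p|^2+|q|^2+|x-y|(|p|^3+|q|^3)\big),\end{aligned}\tag{H2}$$
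where $\omega_1(0+)=0$, $\varpi(\infty)=0$, and $\omega_2(t)=O(t)$ at infinity.

Say that $F$ is *elliptic in the direction* of a unit vector $v=v(x,p)$ if, for large $|p|$,
$$F(x,r,p,X+Z)-F(x,r,p,X)\le-\lambda\,Zv\cdot v+\omega(1/|p|)\|Z\|\qquad\text{for all }Z\ge0.\tag{1.1}$$
Their two theorems are as follows.

* **Linear case** [BD, Theorem 2.1]. Let $G=\gamma(x)\cdot p+a(x)r+g(x)$, with $\gamma,a$ Lipschitz and $g\in C^{0,\beta}$. Assume **(H3a)**: condition (1.1) holds with $v=\widehat{A^{-1}(x)p}$, where $A$ is a Lipschitz, uniformly positive symmetric matrix field with $A\gamma=\nu$. Then $u\in C^{0,\alpha}_{\rm loc}$ for $\alpha\le\beta$, $\alpha<1$.

* **Nonlinear case** [BD, Theorem 2.2]. If $F$ is *uniformly elliptic*, then $u\in C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$, provided that:
  * **(G1)** $G(x,r,p+t\nu(x))-G(x,r,p)\ge\lambda t$ for $t\ge0$;
  * **(G2)** $|G(x,r,p)-G(y,\tilde r,q)|\le\Lambda\big[(1+|p|+|q|)|x-y|+|p-q|+|r-\tilde r|\big]$;
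  * **(G3)** $|G_p\cdot p-G|\le\Lambda$ for large $|p|$;
  * **(G4)** $G(x,r,tp)/t$ converges locally uniformly as $t\to\infty$.

The natural ellipticity condition in the interior is (1.1) with $v=\hat p$. Barles and Da Lio point out that (H3a) depends on $\gamma$, and write: "We were unable to remove this dependence." For example, their results do not cover the infinity Laplacian with a constant, non-normal oblique vector.

Later work gives more regularity for special structures.

* For uniformly elliptic equations with linear boundary conditions, see [P] for Lipschitz estimates and [MS, LZ] for $C^{1,\alpha}$ estimates.
* For equations modelled on $|Du|^\theta F(D^2u)=f$ with linear boundary conditions, $C^{1,\alpha}$ estimates are proved in [BV, BKO, BKK, BR, H], including on $C^1$ domains.
* Capillary-type problems for the $p$-Laplacian are treated in [GYZ].

In all these works the operator is uniformly elliptic for large gradients after division by a scalar. A priori estimates for classical solutions of nonlinear oblique problems are in [LT, L]. For viscosity solutions of general equations that are elliptic in only one direction, or with general nonsmooth nonlinear $G$, the theorems of [BD] are the best results I know.

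### 1.2. New results

Put $\varrho=|x-y||p|+1/|p|$. The following conditions are required only when $\varrho\le\lambda$ and $|p-q|\le\lambda|p|$:
$$|F(x,r,p,X)-F(y,\tilde r,q,Y)|\le\Lambda\|X-Y\|+\Big(\Lambda\frac{|p-q|}{|p|}+\omega(\varrho)\Big)\|X\|+\Lambda|p|^2,\tag{F1}$$
$$F(x,r,p,X+Z)-F(x,r,p,X)\le-\lambda t+\omega(1/|p|)\|Z\|\quad\text{if }t\ge0,\ Z\ge t\,\hat p\otimes\hat p .\tag{F2}$$
We also use a stronger form of (F2):

**(F2\*)** Condition (1.1) holds for some unit field $v$ with $v\cdot\hat p\ge\lambda$ and $|v(x,p)-v(y,q)|\le\omega(\varrho+|p-q|/|p|)$.

This includes both $v=\hat p$ and (H3a). It involves no relation between $v$ and $G$.

The conditions on $G$ are the following. In (B2) and (B3), $L\ge1$ and $|p|\le L$.

* **(B1)** (G1) holds, $|G(x,r,0)|\le\Lambda$, and $G$ is $\Lambda$-Lipschitz in $p$.
* **(B2)** $|G(x,r,p)-G(y,\tilde r,p)|\le L\,\omega(L|x-y|+1/L)$.
* **(B3)** $|G(x,r,tp)-tG(x,r,p)|\le L\,\omega(1/L)$ for $\frac12\le t\le2$.

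Condition (B2) is weaker than (G2). It allows coefficients that are merely continuous in $x$. Given (B1), either one of (G3) and (G4) implies (B3). Indeed, (G4) makes $G$ homogeneous up to $o(|p|)$, while differentiating $G(x,r,tp)/t$ in $t$ shows that (G3) gives
$$|G(x,r,tp)-tG(x,r,p)|\le C|t-1|.\tag{1.2}$$

**Theorem 1.** *Let $\partial O\in C^1$. Assume (F1), (B1), (B2), and one of the following:*

* *(a) (F2) and (B3);*
* *(b) (F2\*).*

*Then $u\in C^{0,\alpha}_{\rm loc}(\overline O\cap W)$ for every $\alpha<1$, with estimates.*

**Corollary.** *Let $\partial O\in C^1$, let $G$ satisfy (B1) and (B2), and let $F=-\operatorname{tr}(b(x,p)X)+H(x,r,p)$. Suppose that, for large $|p|$,*
$$0\le b\le\Lambda I,\quad bp\cdot p\ge\lambda|p|^2,\quad|H|\le\Lambda|p|^2,\quad\|b(x,p)-b(y,q)\|\le\Lambda\tfrac{|p-q|}{|p|}+\omega(\varrho).$$
*Then the conclusion of Theorem 1 holds.*

*Proof.* Take $v=\widehat{bp}$. By Cauchy–Schwarz, $b\ge(bp\otimes bp)/(bp\cdot p)\ge\lambda\,v\otimes v$. Also $v\cdot\hat p\ge\lambda/\Lambda$. So (F1) and (F2\*) hold. ∎

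The next theorem reaches the exponent $1$, still without uniform ellipticity.

**Theorem 2.** *Let $\partial O\in C^3$, let $G$ satisfy (B1), (G2) and (G3), and let*
$$F=\sup_i\inf_j\big\{-\operatorname{tr}\big(\sigma_{ij}\sigma_{ij}^T(x,p)X\big)+H_{ij}(x,r,p)\big\}.$$
*Suppose that each pair $(\sigma,H)=(\sigma_{ij},H_{ij})$, with $\sigma$ an $n\times n$ matrix, satisfies for $|p|\ge1/\lambda$*
$$\|\sigma\|+\frac{|H|}{|p|^2}\le\Lambda,\qquad|\sigma^Tp|\ge\lambda|p|,$$
$$\|\sigma(x,p)-\sigma(y,q)\|+\frac{|H(x,r,p)-H(y,\tilde r,q)|}{|p|^2}\le\Lambda\Big(|x-y||p|+|r-\tilde r|+\frac{|p-q|}{|p|}\Big)\tag{1.3}$$
*whenever the last bracket is at most $\lambda$. Then $u\in C^{0,1}_{\rm loc}(\overline O\cap W)$, with estimates.*

Theorems 1 and 2 apply, for example, to the infinity Laplacian with oblique, capillary or Isaacs-type boundary conditions. No smallness of the obliqueness and no convexity of $G$ is needed.

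The last theorem contains both theorems of [BD]. It removes (G3), (G4) and the restriction $\alpha\le\beta$.

**Theorem 3.** *Let $\partial O\in C^2$ and assume (H2). Let $G=G_0(x,p)+G_1(x,r,p)$, where $G_0$ satisfies (B1) and (G2), and $G_1$ is bounded. Assume either that (i) $F$ is uniformly elliptic, or that (ii) $G_0=\gamma\cdot p$ and (H3a) holds. Then $u\in C^{0,\alpha}_{\rm loc}(\overline O\cap W)$ for every $\alpha<1$, with estimates.*

### 1.3. Sharpness and scope

*The exponent $1$ fails in Theorems 1 and 3.* Near $0$ in $\{\operatorname{Re}\zeta>0\}$, the harmonic function $\operatorname{Im}\big(\zeta\log\log(1/\zeta)\big)$ has a continuous normal derivative, but it is not Lipschitz.

*The condition $bp\cdot p>0$ cannot be dropped.* Let $b(p)\ge0$ be even, homogeneous of degree $0$, and Lipschitz on the sphere. Suppose $b(\xi)\xi\cdot\xi=0$ for some $\xi\ne0$. Then $\phi(x\cdot\xi)$ solves $-|Du|^2\operatorname{tr}(b(Du)D^2u)=0$ for every smooth $\phi$, and hence, by stability, for every continuous $\phi$. In this class the nondegeneracy condition of the Corollary is therefore necessary and sufficient.

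In (F1), the coefficient of $\|X\|$ is Lipschitz in $p$ at the natural scale. This is more than (H2) asks. I do not know whether (H2) alone suffices when $F$ is elliptic only in the direction $\hat p$.

### 1.4. Method

The Ishii–Lions method [IL], used in [BD], needs a test function that is concave in the elliptic direction. Fitting the test function to the boundary condition tilts its direction of concavity, and this is the source of (H3a). In Theorem 1 the test function need not be concave. The strict inequality comes instead from a Hopf barrier with the solution itself in the exponent. After a blow-up the solution grows sublinearly, which lets this barrier localize the maximum.

Several ingredients are borrowed. The variable-scale mollification of the boundary condition comes from [B2, BD]. The passage from a small exponent to all exponents follows [BD]. Stretching the normal variable is used in [BKO]. Changing the unknown to gain strictness is classical; see [BB] for viscosity solutions. Theorem 2 adapts the weak Bernstein method [B1, B3].

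## 2. Tools

### 2.1. Coordinates

By a covering argument, it suffices to prove each estimate near one point, which we take to be $0$. We treat $0\in\partial O$. At an interior point the same proofs apply with the function $h$ below set to $0$ and the boundary checks omitted.

Rotate so that, near $0$, $O=\{x_n>f(x')\}$ with $f(0)=0$ and $Df(0)=0$. By (B1), for $x\in\partial O$ near $0$, the function $G$ decreases in $p_n$ at a rate of at least $\lambda/2$. Its zero set is therefore a graph $p_n=h(x',r,p')$. From now on put
$$g(x',r,p)=p_n-h(x',r,p').$$
Then $G$ and $g$ have opposite signs, and $|g|\le2|G|/\lambda$. The last inequality shows that $h$ inherits, with other constants, the upper bounds in (B1) and whichever of (B2), (B3), (G2), (1.2) hold for $G$.

Consider a linear change of variables $\tilde x=Tx$. Then $p=T^T\tilde p$ and $Z=T^T\tilde ZT$. The inequality $Z\ge t\,p\otimes p$ is preserved, and $Zv\cdot v=\tilde Z\,Tv\cdot Tv$ and $v\cdot p=Tv\cdot\tilde p$. So (F1), (F2) and (F2\*) are preserved, with other constants.

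Multiplying $x_n$ by a large number divides $h$ by that number. We may therefore assume
$$|h(x',r,0)|\le\ell,\qquad\operatorname{Lip}_{p'}h\le\ell,$$
where $\ell>0$ is a prescribed small number. If (G2) or (1.2) holds, we may also assume that the corresponding constants for $h$ are at most $\ell$. Except in Section 5, $\ell$ depends only on $n$.

We use the problem only through the following implications. Semijets are taken relative to $\overline O$.
$$\begin{aligned}&(p,X)\in\bar J^{2,+}u(x),\ \text{ and } x\in O\text{ or }g(x',u(x),p)<0&&\Longrightarrow\quad F(x,u(x),p,X)\le0,\\&(q,Y)\in\bar J^{2,-}u(y),\ \text{ and } y\in O\text{ or }g(y',u(y),q)>0&&\Longrightarrow\quad F(y,u(y),q,Y)\ge0.\end{aligned}\tag{2.1}$$

### 2.2. The theorem on sums

Write $z=x-y$. Let $\Delta x,\Delta y,\Delta z$ denote increments from $\bar x,\bar y$ and $\bar z=\bar x-\bar y$. We use the following case of [CIL, Theorem 3.2].

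*Let $U,V$ be continuous. Suppose that, near $(\bar x,\bar y)$ in $\overline O\times\overline O$,*
$$U(x)-V(y)\le U(\bar x)-V(\bar y)+p\cdot\Delta x-q\cdot\Delta y+\tfrac12\mathcal A\Delta z\cdot\Delta z+\tfrac\Gamma2(|\Delta x|^2+|\Delta y|^2).$$
*Then for each $t>0$ there are matrices $X\le Y$, of norm at most $1/t+2\|\mathcal A\|$, such that $(p,X+\Gamma I)\in\bar J^{2,+}U(\bar x)$, $(q,Y-\Gamma I)\in\bar J^{2,-}V(\bar y)$, and*
$$X\xi\cdot\xi-Y\eta\cdot\eta\le(\mathcal A+2t\mathcal A^2)(\xi-\eta)\cdot(\xi-\eta)\qquad(\xi,\eta\in\mathbb R^n).$$

We also use the chain rule for semijets. Let $\tilde V(y)=\Theta(y,V(y))$, where $\Theta$ is smooth with positive derivative in its last variable at $(\bar y,V(\bar y))$. Then the closed subjets of $V$ and $\tilde V$ at $\bar y$ correspond by formal differentiation. To see this, compose test functions with the local inverse of $\Theta(y,\cdot)$.

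### 2.3. Test functions

**Lemma 1.** *If $k:\mathbb R^m\to\mathbb R$ is $K$-Lipschitz, there is $P\in C^1(\mathbb R^{m+1})$ with*
$$P(w,0)=0,\qquad DP(w,0)=(0,k(w)),\qquad\operatorname{Lip}(DP)\le C_mK.$$

*Proof.* Let $\eta\in C_c^\infty(\mathbb R^m)$ have integral $1$. Set $P(w,t)=t\int k(w+t\xi)\eta(\xi)\,d\xi$. Integration by parts gives
$$D_wP=-\int k(w+t\xi)D\eta\,d\xi,\qquad P_t=\int k(w+t\xi)\big(\eta-\operatorname{div}(\xi\eta)\big)\,d\xi .$$
These formulas hold for smooth $k$, and then in general by approximation. They give all the claims. ∎

**Lemma 2.** *Let $h(\pi,p')$, with a parameter $\pi\in\mathbb R^m$, $m\le n$, satisfy*
$$|h(\pi,0)|\le\ell,\qquad|h(\pi,p')-h(\tilde\pi,q')|\le\ell\big((1+|p'|)|\pi-\tilde\pi|+|p'-q'|\big).\tag{2.2}$$
*Let $0<\alpha\le1$. For $a\in\mathbb R$ and $z\ne0$, put $L=e^a|z|^{\alpha-1}$. If $\ell$ is small, depending only on $n$, there is a locally $C^{1,1}$ function*
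$$\Phi(\pi,a,z)=e^a|z|^\alpha/\alpha+Q(\pi,a,z)$$
*such that, almost everywhere,*
$$|D_z^iD^j_{(\pi,a)}Q|\le C_n\ell L|z|^{1-i}\le\tfrac12L|z|^{1-i}\qquad(i+j\le2).\tag{2.3}$$
*Moreover, whenever $L\ge1$, the vector $p=D_z\Phi$ satisfies*
$$|p_n-h(\pi,p')-L\hat z_n|\le\tfrac12L|\hat z_n|.\tag{2.4}$$

In particular, $p_n-h(\pi,p')$ has the sign of $z_n$. We set $\Phi=0$ at $z=0$.

*Proof.* On the convex set $\{\tau\ge0,\ |\xi|\le1\}$, the function $k(\pi,\tau,\xi)=e^{-\tau}h(\pi,e^\tau\xi)$ is bounded by $2\ell$ and is $C\ell$-Lipschitz. Extend it by nearest-point projection, take $P$ from Lemma 1, and set
$$Q=L|z|\,P\big((\pi,\log L,\hat z'),\hat z_n\big).$$
For $|t|\le1$, the function $P$ and its first two derivatives are bounded by $C\ell$. The chain rule gives (2.3).

Next, $|P|+|D_wP|+|P_t-k|\le C\ell|t|$ for $|t|\le1$, and $|z|D\hat z_n=e_n-\hat z_n\hat z$. Hence, for $L\ge1$,
$$D_z\Phi=L\hat z+h(\pi,L\hat z')e_n+O(\ell L|\hat z_n|).$$
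Since $h$ is $\ell$-Lipschitz in $p'$, (2.4) follows. ∎

Now let $h=h(p')$ have no parameter, and put $g(p)=p_n-h(p')$. Let $N(z)$ be the function $\Phi$ with $\alpha=1$ and $a=0$. Then
$$\tfrac12|z|\le N(z)\le2|z|,\qquad\tfrac12\le|DN|\le\tfrac32 .$$
We need to localize in $z$ without losing the sign property.

**Lemma 3.** *Let $z_*\neq0$. There are $r_*,M>0$, depending only on $n$ and $z_*$, and a function $\tilde N$ on $\overline B_{r_*}(z_*)$, such that $\operatorname{Lip}(D\tilde N)\le M$ and*
$$|z-z_*|^2\le\tilde N-N\le M|z-z_*|^2,\qquad-Mz_n^-\le g(D\tilde N(z))\le Mz_n^+ .$$

*Proof.* If $(z_*)_n\ne0$, take $\tilde N=N+|z-z_*|^2$ and $r_*$ small. The claims follow from (2.4).

If $(z_*)_n=0$, take $r_*=|z_*|/2$. Let $M_1=M_1(n,z_*)\ge2$ bound $\operatorname{Lip}(DN)$ on the ball. The function
$$k(z')=h\big(D'N(z',0)+2M_1(z'-z_*')\big)-h\big(D'N(z',0)\big)$$
is $4\ell M_1$-Lipschitz and vanishes at $z_*'$. Extend it, take $P$ from Lemma 1, and set
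$$\tilde N=N+M_1|z-z_*|^2+P(z',z_n).$$
Both $P$ and $DP$ vanish at $z_*$, so $|P|\le C\ell M_1|z-z_*|^2$. This gives the bounds on $\tilde N-N$.

On $\{z_n=0\}$ we have $g(DN)=0$ by (2.4), and hence $g(D\tilde N)=0$ by the choice of $k$. Finally, $g(D\tilde N)$ is Lipschitz and increases in $z_n$ at a rate of at least $2M_1-M_1-C\ell M_1>0$. ∎

## 3. Proof of Theorem 1

Put $\varphi_\beta(t)=(t^\beta-1)/\beta=\int_1^t\tau^{\beta-1}d\tau$. Note that $\varphi_\alpha\le\varphi_\beta$ when $0<\alpha\le\beta$.

**Proposition 4.** *Assume the hypotheses of Theorem 1, in the coordinates of §2.1. For each $\beta\in(0,1)$ there is $\varepsilon>0$, depending only on $n,\beta,\lambda,\Lambda,\omega$, such that the following conditions cannot all hold:*

1. *$x_1,y_1\in\overline O$, $d=|x_1-y_1|>0$, $L\ge1/\varepsilon$ and $Ld\le\varepsilon$.*
2. *$B_{d/\varepsilon}(y_1)$ lies in a coordinate ball on which $|Df|\le\varepsilon$.*
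3. *For all $x,y\in\overline O\cap B_{d/\varepsilon}(y_1)$,*
$$u(x)-u(y)\le u(x_1)-u(y_1)+Ld\big(5\varphi_\beta(|x-y|/d)+1\big).$$

*Proof.* Suppose they hold along a sequence $\varepsilon\to0$. The functions $u,F,h,f$ may vary along the sequence, with fixed structural data. We write $o(1)$ for quantities that tend to $0$ along it.

**Step 0. Rescaling.** Let $R=\varepsilon^{-1/2}$ and $\mathcal D=\overline B_{2R}\cap d^{-1}(\overline O-y_1)$. On $\mathcal D$ define
$$U(x)=\frac{u(y_1+dx)-u(x_1)}{Ld},\qquad V(y)=\frac{u(y_1+dy)-u(y_1)}{Ld}.$$
Then
$$U(x)-V(y)\le5\varphi_\beta(|x-y|)+1.\tag{3.1}$$
Both functions solve the equation with operator
$$\mathcal F(x,p,X)=\tfrac dL\,F\big(y_1+dx,\,u(y_1+dx),\,Lp,\,\tfrac LdX\big).$$
We have $RLd\to0$ and $L\to\infty$. So for bounded matrices, $\frac25\le|p|\le2$ and $|p-q|$ small, (F1) gives
$$|\mathcal F(x,p,X)-\mathcal F(y,q,Y)|\le\Lambda\|X-Y\|+C|p-q|\,\|X\|+o(1).\tag{3.2}$$
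The ellipticity conditions pass to $\mathcal F$ with an error $o(1)\|Z\|$.

Put $\bar h(p')=h(y_1',u(y_1),Lp')/L$ and $\bar g(p)=p_n-\bar h(p')$. By (B2), the rescaled boundary function is $\bar g(p)+o(1)$, uniformly for bounded $p$. In case (a) we also have
$$\bar g(tp)=t\bar g(p)+o(1)\qquad(\tfrac12\le t\le2).\tag{3.3}$$
Let $N$ be the function associated with $\bar h$ in §2.3.

**Step 1. An almost maximal pair.** Let $w(x,y)=U(x)-V(y)-N(x-y)$. By (3.1),
$$w\le5\varphi_\beta(|z|)+1-|z|/2 .$$
Hence $w\le C$. Since $\varphi_\beta(0)<-1$, the inequality $w\ge-3$ forces $C^{-1}\le|z|\le C$. At the pair $((x_1-y_1)/d,0)$ we have $w\ge-2$.

Let $(x_2,y_2)$ maximize $w-R^{-1/2}|y|$ on $\mathcal D^2$. Then $w_2:=w(x_2,y_2)\ge-2$ and $|y_2|\le CR^{1/2}$. Translate so that $y_2=0$, and subtract the same constant from $U$ and $V$ so that $V(0)=0$. Now $\mathcal D$ contains the part of the rescaled $\overline O$ in $B_R$, and
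$$w(x,y)\le w_2+R^{-1/2}|y|.\tag{3.4}$$
Along a subsequence, $x_2\to z_*\neq0$. Take $\tilde N,r_*,M$ from Lemma 3, and put $p_0=DN(z_*)=D\tilde N(z_*)$.

We claim that
$$w(x,y)\ge-3\quad\Longrightarrow\quad|V(y)|\le C(1+|y|)^\beta.\tag{3.5}$$
For the lower bound, (3.1) gives $V(y)\ge U(x_2)-5\varphi_\beta(|x_2-y|)-1$, and $U(x_2)\ge-2$. For the upper bound, $V(y)\le U(x)+3\le5\varphi_\beta(|x|)+4$, and $|x-y|\le C$.

Since $R\varepsilon\to0$, there is a number $c$, depending on $\varepsilon$, with the following property: $x_n\ge c-o(1)$ on $\mathcal D$, and $x_n=c+o(1)$ at the points of $\mathcal D$ on the rescaled $\partial O$. In the interior case take $c=0$.

**Step 2. The barrier.** Let $\theta=\lambda/(500\Lambda)$. Choose a sign $s$ and a constant $A_0$ as follows.

* In case (a), let $s=1$ and $A_0=4\theta$.
* In case (b), let $v_0=v(y_1,Lp_0)$, choose $s\in\{\pm1\}$ with $s\,v_0\cdot e_n\ge0$, and let $A_0=8$.

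Set
$$\chi(y)=A_0\big(\arctan(y_n-c)+\arctan c\big)-\theta\big(\sqrt{1+|y|^2}-1\big),\qquad\psi=sV+\chi .$$
Then $\psi(0)=0$. By (3.5) and $\beta<1$, there are constants $C_1,R_0$, independent of $\varepsilon$, such that on $\{w\ge-3\}$ we have $\psi(y)\le C_1$, and $\psi(y)\le-1$ if $|y|=R_0$.

We will choose $\mu\ge1$ large, then $\delta>0$ small depending on $\mu$, and then let $\varepsilon\to0$. Constants $C$ are independent of $\mu,\delta,\varepsilon$.

Let $(\bar x,\bar y)$ maximize
$$\Psi=U(x)-V(y)-\tilde N(x-y)+\delta e^{\mu\psi(y)}+\delta^2x_n$$
on the compact set
$$\{(x,y)\in\mathcal D^2:\ |y|\le R_0,\ |x-y-z_*|\le r_*,\ w\ge-3\}.$$
Comparing with the value at $(x_2,0)$ gives
$$\big(w_2-w(\bar x,\bar y)\big)+|\bar z-z_*|^2+\delta-C\delta^2-o(1)\le\delta e^{\mu\psi(\bar y)}\le\delta e^{\mu C_1}.$$
By (3.4), the first bracket is at least $-o(1)$. Hence $e^{\mu\psi(\bar y)}\ge\frac12$, which forces $|\bar y|<R_0$. For small $\delta$ we also get $w(\bar x,\bar y)>-3$, and $|\bar z-z_*|$ is as small as we wish. Thus none of the three constraints is active, and $(\bar x,\bar y)$ is a local maximum of $\Psi$ on $\mathcal D^2$.

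Put $\kappa=\delta\mu e^{\mu\psi(\bar y)}$. Then $\kappa\ge\delta/2$, and $\kappa\mu$ is as small as we wish.

**Step 3. Jets.** Let
$$p_1=D\tilde N(\bar z),\qquad p=p_1-\delta^2e_n,\qquad\tilde V=V-\delta e^{\mu(sV+\chi)}.$$
The theorem on sums, with $\mathcal A=MI$ and $\Gamma=0$, gives
$$(p,X)\in\bar J^{2,+}U(\bar x),\qquad(p_1,\tilde Y)\in\bar J^{2,-}\tilde V(\bar y),\qquad X\le\tilde Y,\qquad\|X\|,\|\tilde Y\|\le C.$$
Since $1-s\kappa>\frac12$, the chain rule gives $(q,Y)\in\bar J^{2,-}V(\bar y)$ such that, with $\xi=sq+D\chi(\bar y)$,
$$p_1=q-\kappa\xi,\qquad\tilde Y=(1-s\kappa)Y-\kappa D^2\chi(\bar y)-\kappa\mu\,\xi\otimes\xi .$$
Thus $q$, $\xi$ and $Y$ are bounded by $C$, and
$$|p-q|\le C\kappa,\qquad\|Y-\tilde Y-\kappa\mu\,\xi\otimes\xi\|\le C\kappa.\tag{3.6}$$
For small $\delta$, both $p$ and $q$ are as close to $p_0$ as we wish. In particular $\frac25\le|p|,|q|\le2$.

**Step 4. The equation holds at both points.** Suppose $\bar x$ is a boundary point. Then $\bar z_n\le o(1)$, and Lemma 3 gives
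$$\bar g(p)=\bar g(p_1)-\delta^2\le-\delta^2+o(1).$$

Suppose $\bar y$ is a boundary point. Then $\bar z_n\ge-o(1)$, so $\bar g(p_1)\ge-o(1)$. Also $|D\chi(\bar y)-A_0e_n|\le\theta+o(1)$. We use the inequality $\bar g(p_1+\eta)\ge\bar g(p_1)+\eta_n-|\eta'|$.

* In case (a), $(1-\kappa)q=p_1+\kappa D\chi(\bar y)$. By (3.3), $(1-\kappa)\bar g(q)\ge2\theta\kappa-o(1)$.
* In case (b), $q=p_1+\kappa\xi$. So $\bar g(q)\ge\kappa(8-2|q|-2\theta)-o(1)\ge\kappa-o(1)$.

Since $\kappa\ge\delta/2$, the implications (2.1) apply for small $\varepsilon$. In all cases,
$$\mathcal F(\bar x,p,X)\le0\le\mathcal F(\bar y,q,Y).$$
By (3.2) and (3.6),
$$0\le\mathcal E+C\kappa+o(1),\qquad\text{where }\ \mathcal E:=\mathcal F(\bar x,p,\tilde Y+\kappa\mu\,\xi\otimes\xi)-\mathcal F(\bar x,p,X).\tag{3.7}$$

**Step 5. Ellipticity.** In case (a), $|\xi-p|\le5\theta+C\kappa\le6\theta$, so $\|\xi\otimes\xi-p\otimes p\|\le30\theta$. Apply (3.2), and then (F2) with $Z=\tilde Y-X+\kappa\mu\,p\otimes p$. This gives
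$$\mathcal E\le\kappa\mu\big(30\theta\Lambda-\lambda|p|^2\big)+o(1)\le-\tfrac\lambda{10}\kappa\mu+o(1).$$

In case (b), the choice of $s$ gives
$$s\,\xi\cdot v_0\ge q\cdot v_0-\theta\ge\lambda/2-|q-p_0|-\theta .$$
The elliptic direction $v$ of $\mathcal F$ at $(\bar x,p)$ satisfies $|v-v_0|\le\omega(2|p-p_0|+o(1))$. Hence $|\xi\cdot v|\ge\lambda/4$ for small $\delta$ and $\varepsilon$. Now (1.1) gives
$$\mathcal E\le-\tfrac{\lambda^3}{16}\kappa\mu+o(1).$$

In both cases (3.7) yields $0\le\kappa(C-\lambda^3\mu/16)+o(1)$. Choose $\mu$ so that the bracket is at most $-1$. Since $\kappa\ge\delta/2$, letting $\varepsilon\to0$ gives a contradiction. ∎

**Proof of Theorem 1.** Let $0<\alpha\le\beta<1$, and take $\varepsilon=\varepsilon(\beta)$ from Proposition 4. Let $r_0$ be so small that $\overline B_{4r_0}$ lies in the coordinate neighbourhood and $|Df|\le\varepsilon$ there. We claim that
$$\alpha\operatorname*{osc}_{\overline O\cap\overline B_{4r_0}}u\le\varepsilon\quad\Longrightarrow\quad[u]_{C^{0,\alpha}(\overline O\cap B_{r_0})}\le K,\tag{3.8}$$
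where $K$ depends only on $\alpha,\varepsilon,r_0,M_0$.

Fix $y_0\in\overline O\cap B_{r_0}$, and maximize
$$u(x)-u(y)-K|x-y|^\alpha-2M_0|y-y_0|^2/r_0^2$$
on $(\overline O\cap\overline B_{4r_0})^2$. Suppose the maximum is positive and is attained at $(x_1,y_1)$. Then $d=|x_1-y_1|>0$, $|y_1|\le2r_0$ and $Kd^\alpha\le\operatorname{osc}u$.

Put $L=\alpha Kd^{\alpha-1}/5$. Then $Ld\le\varepsilon$. As $K\to\infty$ we have $d\to0$ and $L\to\infty$, uniformly. Moreover,
$$K|z|^\alpha-Kd^\alpha=5Ld\,\varphi_\alpha(|z|/d)\le5Ld\,\varphi_\beta(|z|/d).$$
On $B_{d/\varepsilon}(y_1)$, the quadratic term varies by at most $CM_0d/(\varepsilon r_0)$. This is at most $Ld$ for large $K$. So all three conditions of Proposition 4 hold, which is impossible. The maximum is therefore nonpositive, and taking $y=y_0$ proves (3.8).

Apply (3.8) first with $\beta=\frac12$ and $\alpha=\min\{\frac12,\varepsilon(\frac12)/(2M_0)\}$. This gives a modulus of continuity for $u$ near $0$ that depends only on the data. Now let $\alpha=\beta<1$ be arbitrary. By that modulus, the hypothesis of (3.8) holds once $r_0$ is small, depending only on the data and $\alpha$. ∎

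## 4. Proof of Theorem 2

The hypotheses imply those of Theorem 1(a). So $u\in C^{0,\alpha}_{\rm loc}$ for all $\alpha<1$, with estimates.

Flatten the boundary by a $C^3$ map $T$. This replaces $\sigma$ by $DT\,\sigma$ and adds $-\sum_kp_k\operatorname{tr}(\sigma\sigma^TD^2T_k)$ to $H$, with the old coefficients evaluated at the gradient $(DT)^Tp$. The hypotheses are preserved. After §2.1 we have $O=\{x_n>0\}$ near $0$. The function $h$ satisfies (2.2) with $\pi=(x',r)$, and also
$$\begin{gathered}|h(x',r,p')-h(y',\tilde r,p')|\le\ell\big((1+|p'|)|x'-y'|+|r-\tilde r|\big),\\|h(\pi,tp')-th(\pi,p')|\le|t-1|.\end{gathered}\tag{4.1}$$
We extend $h$ to all $\pi$ by nearest-point projection.

Let $\mu$ be a large constant, depending only on the structural data. By Theorem 1, choose $r_0<1/20$ so that $|u-u(0)|\le1/\mu$ on $\overline O\cap\overline B_{3r_0}$. Put
$$\zeta(y)=r_0^2-|y-\tfrac{r_0}2e_n|^2,\qquad a(x,y)=a_0-\log\zeta(y)-x_n-\tfrac\mu2\big(u(y)-u(0)\big)^2,$$
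$$\mathcal D=\{(x,y)\in\overline O\times\overline O:\ |x|\le3r_0,\ \zeta(y)>0,\ x\ne y\}.$$
For $\frac12\le\alpha<1$, take $\Phi$ from Lemma 2. We claim that there is $a_*$, *independent of $\alpha$*, such that for $a_0=a_*$,
$$u(x)-u(y)\le\Phi\big((y',u(y)),a(x,y),x-y\big)\quad\text{on }\mathcal D.\tag{4.2}$$
This bounds $[u]_{C^{0,\alpha}(\overline O\cap B_{r_0/4})}$ uniformly in $\alpha$. Letting $\alpha\to1$ then proves the theorem. Below, $C$ and $c$ are positive constants independent of $\alpha,\mu,r_0,a_0$.

**Step 1. A touching pair.** By (2.3), both $\Phi$ and $\Phi_a$ lie between $\frac12e^a|z|^\alpha$ and $3e^a|z|^\alpha$. Suppose (4.2) fails for $a_0=a_*$. Since $u\in C^{0,\alpha'}$ for some $\alpha'>\alpha$, the quantity $\zeta(y)|z|^{\alpha'-\alpha}$ is bounded below on the set of violating pairs. That set therefore lies in a compact subset of $\mathcal D$. Increase $a_0$ until (4.2) holds everywhere, with equality at some $(\bar x,\bar y)\in\mathcal D$.

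At this pair put $d=|\bar z|$, $L=e^ad^{\alpha-1}$ and $m=Ld$. Then
$$\tfrac m2\le u(\bar x)-u(\bar y)\le3m,\qquad\tfrac m2\le\Phi_a\le3m,\qquad m\le\tfrac4\mu .$$
Since $L\ge ce^{a_*}/\zeta(\bar y)$, we can fix $a_*$ so that $L\ge10/(\lambda\zeta(\bar y))$. Then $d\le r_0$, so $|\bar x|<3r_0$. Also $|D\log\zeta|\le L$ and $\|D^2\log\zeta\|\le L^2$ near $\bar y$.

**Step 2. Jets.** Write $\tau=u(y)-u(\bar y)$ and $t_0=\mu(u(\bar y)-u(0))\in[-1,1]$. The increment of $a$ is
$$\Delta a=-\Delta x_n-\big(\log\zeta(y)-\log\zeta(\bar y)\big)-t_0\tau-\tfrac\mu2\tau^2 .$$
Near the touching pair, $|\Delta a|\le|\Delta x|+L|\Delta y|+2|\tau|$. By (2.3), the remainder in the first-order Taylor expansion of $\Phi$ is at most
$$C\tfrac Ld|\Delta z|^2+Cm\big(|\Delta y|^2+\tau^2+|\Delta a|^2\big).$$
The term $\Phi_a\Delta a$ contributes $-\frac\mu2\Phi_a\tau^2\le-\frac{\mu m}4\tau^2$. For large $\mu$, half of this absorbs $Cm\tau^2$. Hence
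$$u(x)-u(\bar x)-\tilde V(y)\le p\cdot\Delta x-\tilde q\cdot\Delta y+C\tfrac Ld|\Delta z|^2+CmL^2(|\Delta x|^2+|\Delta y|^2).$$
Here, with $p_1=D_z\Phi$ and all derivatives taken at the touching pair,
$$\tilde V=(1+\kappa)\tau-\tfrac{\mu m}8\tau^2,\qquad\kappa=\Phi_r-t_0\Phi_a,\qquad|\kappa|\le4m,$$
$$p=p_1-\Phi_ae_n,\qquad\tilde q=p_1-(\Phi_{y'},0)+\Phi_aD\log\zeta(\bar y).$$
Set $q=\tilde q/(1+\kappa)$. Then $|p-p_1|+|q-p_1|\le CmL$. For large $\mu$ it follows that $L/4\le|p|,|q|\le2L$.

Apply the theorem on sums to $u$ and $\tilde V$. A subjet $(\tilde q,\tilde Y)$ of $\tilde V$ corresponds to a subjet $(q,Y)$ of $u$ with
$$\tilde Y=(1+\kappa)Y-\tfrac{\mu m}4q\otimes q .$$
Evaluate the matrix inequality at $(\xi,\eta/\sqrt{1+\kappa})$, and use $\frac Ld\kappa^2\le16mL^2$. We obtain $(p,X)\in\bar J^{2,+}u(\bar x)$ and $(q,Y)\in\bar J^{2,-}u(\bar y)$ with
$$X\xi\cdot\xi-Y\eta\cdot\eta\le C\tfrac Ld|\xi-\eta|^2+CmL^2(|\xi|^2+|\eta|^2)-\tfrac{\mu m}8(q\cdot\eta)^2.\tag{4.3}$$

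**Step 3. The boundary.** Write $\bar g=g(\bar y',u(\bar y),\cdot)$.

If $\bar x_n=0$, then $\bar g(p_1)\le0$ by (2.4), so $\bar g(p)\le-m/2$. By (4.1),
$$g(\bar x',u(\bar x),p)\le-\tfrac m2+\ell\big((1+2L)d+3m\big)<0 .$$

If $\bar y_n=0$, then $\bar g(p_1)\ge0$. Also $D\zeta(\bar y)=(-2\bar y',r_0)$, with $|\bar y'|\le r_0$ and $\zeta\le r_0^2$. Hence
$$\bar g(\tilde q)\ge\Phi_a\frac{r_0(1-2\ell)}{\zeta(\bar y)}-m\ge\frac m{4r_0}-m .$$
By the second line of (4.1),
$$(1+\kappa)\bar g(q)\ge\bar g(\tilde q)-|\kappa|\ge\frac m{4r_0}-5m>0 .$$

By (2.1), in all cases $F(\bar x,u(\bar x),p,X)\le0\le F(\bar y,u(\bar y),q,Y)$.

**Step 4. Conclusion.** The bracket in (1.3) is at most $Cm\le C/\mu$. So for each pair $(\sigma,H)$,
$$\|\sigma(\bar x,p)-\sigma(\bar y,q)\|\le Cm,\qquad|H(\bar x,u(\bar x),p)-H(\bar y,u(\bar y),q)|\le CmL^2 .$$
Apply (4.3) to corresponding columns of $\sigma(\bar x,p)$ and $\sigma(\bar y,q)$, and sum. We have $\frac Ldm^2=mL^2$ and $|\sigma(\bar y,q)^Tq|\ge\lambda L/4$. The resulting bound is uniform in $i,j$, so
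$$0\le F(\bar y,u(\bar y),q,Y)-F(\bar x,u(\bar x),p,X)\le(C-c\mu)\,mL^2 .$$
This is false for large $\mu$. So (4.2) holds. ∎

## 5. Proof of Theorem 3

Here we combine the Ishii–Lions argument with Lemma 2. Fix $\beta<1$, and let $\ell$ be small, depending on $n$ and $\beta$.

**Step 1. Reductions.** Apply (H2) with $t=\|X-Y\|+C$, and use ellipticity to compare $X+tI$ with $Y$. For every $K$ this gives a modulus $\omega_K$ such that
$$|F(x,r,p,X)-F(y,\tilde r,q,Y)|\le C\|X-Y\|+\omega_K(\varrho)\|X\|+C|p|^2\tag{5.1}$$
whenever $|p-q|\le K$ and $\varrho$ is small, depending on $K$.

This property survives $C^2$ changes of variables. Such a change adds $O(|x-y||p|)$ to the difference of the gradients, and $O(|x-y|\|X\|+|p|)$ to the difference of the matrices.

Let $h(x',p')$ and $g$ be associated with $G_0$. We can choose coordinates in which, near $0$:

* $O=\{x_n>0\}$;
* (2.2) holds with $\pi=x'$;
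* (1.1) holds with $|v(x,p)-\hat p|\le\ell$.

In case (i), flatten the boundary, stretch $x_n$, and take $v=\hat p$.

In case (ii), first apply the linear map $T=A(0)^{1/2}$. At the origin the elliptic direction becomes $\hat p$, and the oblique vector $T\gamma=T^{-1}\nu$ becomes normal. Then flatten by a map whose derivative at $0$ is orthogonal. Now $h=c(x')\cdot p'$, with $c$ Lipschitz and $c(0)=0$. Restricting to a small neighbourhood and dilating it gives the three properties.

**Step 2. The test function.** Fix a coordinate ball $\overline B_{4r_0}$ and a point $y_0\in\overline O\cap B_{r_0}$. For $0<\alpha\le\beta$, maximize
$$u(x)-u(y)-\Phi(y',a,x-y)-E-2M_0|y-y_0|^2/r_0^2\tag{5.2}$$
over $(\overline O\cap\overline B_{4r_0})^2$, where
$$E=K\big(\sqrt{|z|^2+S^2}-S\big),\qquad S=x_n+y_n .$$
(In the interior case take $E=0$.) Since $0\le E\le K|z|$, the $C^{0,\alpha}$ estimate follows if the maximum is nonpositive.

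Suppose it is positive and is attained at $(\bar x,\bar y)$. Put $d=|\bar z|>0$ and $L=e^ad^{\alpha-1}$. Since $\Phi\ge Ld/(2\alpha)$,
$$Ld\le2\alpha\big(u(\bar x)-u(\bar y)\big).\tag{5.3}$$
For fixed $\alpha$, as $a\to\infty$ we have $d\to0$ and $L\to\infty$, and both points lie in $B_{3r_0}$. We show that a contradiction arises if $Ld+1/L$ is below a threshold independent of $\alpha\in(0,\beta]$.

**Step 3. The boundary.** With $p_1=D_z\Phi$, the two gradients are
$$p=p_1+E_z+E_Se_n,\qquad q=p_1+E_z-E_Se_n+O(1),$$
where the $O(1)$ term is bounded independently of $K$.

If either point is on the boundary, then $S=|\bar z_n|\le d$, so $E_S\le-K/4$. Also $|E_z|\le K$, and $(E_z)_n$ has the sign of $\bar z_n$. For $L\ge K\ge1$ and $Ld\le1$, (2.2) and (2.4) give
$$g(\bar x',p)\le-\tfrac K8+C\ \text{ if }\bar x_n=0,\qquad g(\bar y',q)\ge\tfrac K8-C\ \text{ if }\bar y_n=0 .$$
Here $C$ is independent of $K,\alpha,a$. Recall that $G_0$ has the sign of $-g$ and that $|g|\le C|G_0|$. We can therefore fix $K$ so large that $G_0$ dominates $G_1$ at these points. Then the equation holds at both points. Moreover, $|p-q|\le K'$ for a fixed $K'$.

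**Step 4. The equation.** By (2.3), the theorem on sums applies with
$$\mathcal A=\tfrac Ld\big((1+C_n\ell)I-(2-\alpha)\hat z\otimes\hat z\big),\qquad\Gamma=C/d,\qquad t=\ell d/L,$$
where $\hat z=\bar z/d$. It gives $X\le Y$, both of norm at most $CL/d$.

For large $L$, the direction $v=v(\bar x,p)$ satisfies $|v-\hat z|\le C_n\ell$. Taking $\xi=-\eta=v$ gives
$$(X-Y)v\cdot v\le4(\alpha-1+C_n\ell)\tfrac Ld\le-(1-\beta)\tfrac Ld ,$$
by the choice of $\ell$. Subtract the two viscosity inequalities, use (5.1) and (1.1), and divide by $L/d$. This gives
$$\lambda(1-\beta)\le C\Big(\omega_{K'}\big(C(Ld+\tfrac1L)\big)+\omega\big(\tfrac CL\big)+Ld+\tfrac1L\Big).$$
This is impossible when $Ld+1/L$ is small.

**Step 5. All exponents.** First take $\beta=\frac12$. By (5.3), $Ld\le4\alpha M_0$. Choosing $\alpha$ small and then $a$ large makes the maximum of (5.2) nonpositive. This gives a modulus of continuity for $u$ near $0$ that depends only on the data.

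Now take any $\alpha=\beta<1$, and work inside that neighbourhood. By (5.3) and the modulus just obtained, $Ld\to0$ uniformly as $a\to\infty$. So the maximum of (5.2) is again nonpositive for large $a$. ∎
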